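\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lleg}[2]{\left[\frac{#1}{#2}\right]}

\numberwithin{equation}{section}
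\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On the distribution of abelian $2$-ramification torsion modules of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CT_2(F)$ be the torsion subgroup of the Galois group of the maximal abelian pro-$2$ extension of a number field $F$ unramified outside $2$. Li, Ouyang and Xu found the density of the $4$-rank of $\CT_2(F)$ for imaginary quadratic fields in Gerth's ordering. They conjectured that $2\CT_2(F)$ follows a Cohen-Lenstra law when quadratic fields are ordered by discriminant. We determine the distribution of the whole group $2\CT_2(F)$, for imaginary and for real fields, in both orderings. In Gerth's ordering the Cohen-Lenstra law holds. In the ordering by discriminant the conjecture is false: the predicted density of a group $G$ must be multiplied by $(9+2\#G[2])/12$ in the imaginary case and by $(10+\#G[2])/12$ in the real case. Both statements follow from one estimate for the fields with $n$ odd ramified primes, whose error term decays exponentially in $n$.
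\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $F$ be a number field and $p$ a prime. The maximal abelian pro-$p$ extension $M$ of $F$ unramified outside $p$ has a Galois group which is finitely generated over $\BZ_p$. Its torsion subgroup is denoted by $\CT_p(F)$. This paper is about the distribution of $\CT_2(F)$ as $F$ runs over quadratic fields.

Suppose that $n$ odd primes ramify in the quadratic field $F$. By a formula of Gras (see \cite[Theorem 2.1]{LOX}), $\CT_2(F)$ has $2$-rank $n-1$ as soon as one of these primes is $\pm3\pmod 8$. So what remains to be understood is the group $2\CT_2(F)$. Li, Ouyang and Xu \cite[Theorem 1.1]{LOX} computed the density of its rank, which is the $4$-rank of $\CT_2(F)$, for imaginary quadratic fields. They used the ordering of Gerth \cite{Ger84}, where the number of ramified primes is first fixed and afterwards sent to infinity.

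Put $\eta_s=\prod_{i=1}^s(1-2^{-i})$. For $u\in\{0,1\}$ and a finite abelian $2$-group $G$, put
\[
\mu_u(G)=\frac{\eta_\infty/\eta_u}{(\#G)^u\,\#\Aut(G)},\qquad
\mu_u^\sharp(G)=2^u\,(\#G[2]-1)\,\mu_u(G).
\]
Here $\mu_u$ is the probability measure of Cohen and Lenstra \cite{CL84}. It satisfies $\sum_G\mu_u(G)\#\Sur(G,H)=(\#H)^{-u}$, so $\mu_u^\sharp$ is a probability measure too. Let $\CF_u(x)$ be the set of quadratic fields with $|D_F|\le x$ which are real if $u=0$ and imaginary if $u=1$. The case $p=2$ of \cite[Conjecture 4.1]{LOX} asserts that $2\CT_2(F)$ has limiting distribution $\mu_u$ on $\CF_u(x)$.

We find that the answer depends on the algebra $F\otimes\BQ_2$. Call $F$ \emph{special} if $F\otimes\BQ_2\cong\BQ_2(\sqrt{-1})$, that is, if $F=\BQ(\sqrt m)$ with $m\equiv7\pmod 8$. Our main result is the following.

\begin{thm}[Density formula for $2\CT_2$ of quadratic fields]\label{thm:main}
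For a quadratic \'etale $\BQ_2$-algebra $E$, put
\[
\CF_{u,E,n}(x):=\{F\in\CF_u(x)\mid F\otimes\BQ_2\cong E,\ \text{exactly $n$ odd primes ramify in $F$}\}.
\]
Let $G$ be a finite abelian $2$-group and let $A\ge1$. There are $c,C>0$, depending only on $G$ and $A$, such that for all $x\ge C$ and $1\le n\le A\log\log x$,
\[
\left|\frac{\#\{F\in\CF_{u,E,n}(x)\mid 2\CT_2(F)\cong G\}}{\#\CF_{u,E,n}(x)}-\mu(G)\right|\le Ce^{-cn},
\]
where $\mu=\mu_u^\sharp$ if $E\cong\BQ_2(\sqrt{-1})$, and $\mu=\mu_u$ otherwise.
\end{thm}

Keeping $n$ fixed, we extend \cite[Theorem 1.1]{LOX} from the $4$-rank to the whole group, and to real fields.

\begin{thm}[Gerth's ordering]\label{thm:gerth}
Let $N^u_{t;x}$ be the set of squarefree integers $0<m\le x$ such that exactly $t$ primes ramify in $\BQ(\sqrt{(-1)^um})$. For each finite abelian $2$-group $G$ there is $c>0$ such that
\[
\limsup_{x\to\infty}\left|\frac{\#\{m\in N^u_{t;x}\mid 2\CT_2(\BQ(\sqrt{(-1)^um}))\cong G\}}{\#N^u_{t;x}}-\mu_u(G)\right|\ll_G e^{-ct}.
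\]
\end{thm}

Special fields are negligible in this ordering. When fields are ordered by discriminant they have density $1/12$, and the distribution changes.

\begin{thm}[Ordering by discriminant]\label{thm:disc}
For each finite abelian $2$-group $G$ there is $c>0$ such that
\begin{align*}
\frac{\#\{F\in\CF_1(x)\mid 2\CT_2(F)\cong G\}}{\#\CF_1(x)}&=\frac{9+2\,\#G[2]}{12}\cdot\frac{2\eta_\infty}{\#G\cdot\#\Aut(G)}+O_G\big((\log x)^{-c}\big),\\
\frac{\#\{F\in\CF_0(x)\mid 2\CT_2(F)\cong G\}}{\#\CF_0(x)}&=\frac{10+\#G[2]}{12}\cdot\frac{\eta_\infty}{\#\Aut(G)}+O_G\big((\log x)^{-c}\big).
\end{align*}
In particular \cite[Conjecture 4.1]{LOX} fails at $p=2$, both for imaginary and for real fields.
\end{thm}

For example, $\CT_2(F)$ is elementary for $52.94\ldots\%$ of the imaginary quadratic fields, while the conjectured proportion is $57.75\ldots\%$.

\begin{remark}
For class groups, Gerth's theorem was carried over to the ordering by discriminant by Fouvry and Kl\"uners \cite{FK07}, and to all $2^k$-ranks by Smith \cite{Smi17,Smi22a}. The closest earlier result to ours is Smith's theorem on Selmer groups with divisible local conditions \cite[Theorem 2.14]{Smi22b}. We expect that the limiting distribution of $2\CT_2(F)$ among non-special fields ordered by discriminant can also be deduced from it, with the error term $\exp(-c(\log\log\log x)^{1/2})$. That theorem does not treat a prescribed number of ramified primes, and for special fields the relevant local condition at $2$ is not divisible. We do not use it.
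\end{remark}

In \S2 we show that $2\CT_2(F)$ is the cokernel of a matrix over $\BZ_2$ which lifts a R\'edei matrix. This rests on Koch's presentations of Galois groups \cite{Koc02} and on Fox calculus, which Morishita and Hillman-Matei-Morishita applied to Milnor invariants of primes and to class groups \cite{Mor04,HMM06}.

In \S3 we prove equidistribution results for this matrix. The ideas of letting the primes vary in boxes, of choosing the varying primes according to the kernels of the R\'edei matrix, and of taking differences over cubes are Smith's. We combine them with a random choice of the presentation, which reduces the higher congruences to the Cauchy-Schwarz inequality and the Chebotarev theorem. Cocycles on a free pro-$2$ group and repeated Cauchy-Schwarz inequalities also occur in Shen's recent work over function fields \cite{She26}, which builds on work of Koymans, Pagano and Shusterman.

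In \S4 we prove the three theorems, and derive the natural densities of the $4$-rank and of the valuation of $L_2(1,\chi_F)$.

\section{The structure formula for quadratic fields}

\subsection{Notations}
(1) We write a quadratic field as
\[
F=\BQ(\sqrt m),\qquad m=(-1)^u2^\kappa q_1\cdots q_n,
\]
with $u,\kappa\in\{0,1\}$ and odd primes $q_1<\dots<q_n$. We put $q_0=2$. Let $e=1$ if $F$ is special and $e=0$ if not. (In expressions such as $e^{-cn}$ the letter $e$ has its usual meaning.)

(2) Square brackets denote Legendre symbols with values in $\BF_2$, and $\one\in\BF_2^n$ is the vector with all entries $1$. Define $a,b\in\BF_2^n$ and $R\in M_n(\BF_2)$ by
\[
a_i=\lleg{-1}{q_i},\qquad b_i=\lleg{2}{q_i},\qquad R_{ij}=\lleg{q_j}{q_i}\ (i\ne j),\qquad R\one=ua+\kappa b.
\]
The triple $(a,b,R)$ is the \emph{type} of $F$. By quadratic reciprocity,
\begin{equation}\label{eq:Omega}
\Omega:=R+R^T=aa^T+\diag(a),\qquad R^T\one=(1+u+a\cdot\one)\,a+\kappa b .
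\end{equation}

(3) For a matrix $C$ over $\BZ_2$, $\bar C$ is its reduction modulo $2$, and $\Coker C$ is the quotient by the span of its columns. We put $\langle C,C'\rangle=\sum C_{ij}C'_{ij}$. For $\alpha\in\BQ_2/\BZ_2\subset\BQ/\BZ$ we put $\ee(\alpha)=\exp(2\pi i\alpha)$. The letters $\BP$ and $\BE$ stand for probability and expectation.

\subsection{Generators and relations}\label{ss:pres}
Fix $x$, and let $\CP$ be the set of odd primes up to $x$. For $S\subset\CP$, let $\CG_S$ be the Galois group of the maximal pro-$2$ extension of $\BQ$ unramified outside $S\cup\{2,\infty\}$. Write $\CG=\CG_\CP$.

The maximal pro-$2$ quotient of $\Gal(\overline{\BQ}_q/\BQ_q)$ for odd $q$ has the presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}\tau^{-q}\rangle$, where $\tau$ generates inertia and $\sigma$ is a Frobenius element. For $\BQ_2$ it has the presentation
\[
\langle\delta_1,\delta_2,\delta_3\mid\delta_1^2\delta_2^4[\delta_2,\delta_3]\rangle,\qquad [g,g']=g^{-1}g'^{-1}gg',
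\]
and the cyclotomic character takes the values $-1,1,-1/3$ on $\delta_1,\delta_2,\delta_3$; see \cite{Ser63,Lab67}. Thus only $\delta_1$ moves $\sqrt{-1}$. The generator $\delta_2$ fixes $\sqrt{-1}$ and $\sqrt2$, so it moves $\sqrt5$.

Fix images $\sigma_q^0,\tau_q^0$ $(q\in\CP)$ and $\delta_1,\delta_2,\delta_3$ of these local generators in $\CG$. Fix a complex conjugation $\tau_{-1}\in\CG$, and an element $\tau_2\in\CG$ which moves $\sqrt2$ and fixes $\sqrt{-1}$ and all $\sqrt q$. Let $\Phi_S$ be the free pro-$2$ group on the symbols $\xi_l$, $l\in S\cup\{-1,2\}$. Write $\Phi=\Phi_\CP$, and let $\pi_S:\Phi\to\Phi_S$ be the projection killing the other generators. A \emph{marking} consists of the following choices.
\begin{enumerate}
\item Elements $g_q\in\CG$ for $q\in\CP$. We put $\sigma_q=g_q\sigma_q^0g_q^{-1}$ and $\tau_q=g_q\tau_q^0g_q^{-1}$. The $\tau_l$ are dual to the square roots $\sqrt l$, $l\in\CP\cup\{-1,2\}$. Hence $\xi_l\mapsto\tau_l$ defines surjections $\Phi_S\to\CG_S$ which are bijective on Frattini quotients.
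\item Lifts $s_q,d_1,d_2,d_3\in\Phi$ of $\sigma_q,\delta_1,\delta_2,\delta_3$.
\end{enumerate}
One marking serves for all fields with $q_n\le x$. In this section it is arbitrary. From \S3 on it is \emph{random}: the $g_q$ are independent and Haar distributed, and given the $g_q$, the lifts are independent and Haar distributed on their fibres.

Put $r_\infty=\xi_{-1}^2$, $r_2=d_1^2d_2^4[d_2,d_3]$ and $r_q=s_q\xi_qs_q^{-1}\xi_q^{-q}$. The next lemma is essentially in \cite[Chapter 11]{Koc02}.

\begin{lem}\label{lem:pres}
The kernel of $\Phi_S\to\CG_S$ is the image under $\pi_S$ of the kernel of $\Phi\to\CG$. For any $p_0\in S\cup\{2,\infty\}$, it is generated as a closed normal subgroup by the $\pi_S(r_p)$ with $p\in S\cup\{2,\infty\}$, $p\neq p_0$.
\end{lem}

\begin{proof}
The first claim holds because $\CG_S$ is obtained from $\CG$ by killing the $\tau_q$ with $q\in\CP\setminus S$.

If the second claim fails, the quotient of $\Phi_S$ by the given relators maps onto a central extension of $\CG_S$ by $\BZ/2\BZ$. This extension is not split, as one sees on Frattini quotients. Its class in $H^2(\CG_S,\BF_2)$ vanishes locally at every $p\in S\cup\{2,\infty\}$ other than $p_0$, because the local relation holds in the extension. Let $\mathcal O=\BZ[1/p:p\in S\cup\{2\}]$. By the Hochschild-Serre sequence, $H^2(\CG_S,\BF_2)$ injects into $H^2_{\text{\'et}}(\mathcal O,\mu_2)=\Br(\mathcal O)[2]$. An element of $\Br(\mathcal O)$ is determined by its invariants at $S\cup\{2,\infty\}$, and these sum to zero. So the class is zero, a contradiction.
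\end{proof}

\subsection{The $2$-adic R\'edei matrix}
Let $S=\{q_1,\dots,q_n\}\subset\CP$, and let $\chi:\Phi\to\Phi_S\to\CG_S\to\{\pm1\}$ be the character of $F$. A \emph{cocycle} is a continuous map $z$ satisfying $z(gg')=z(g)+\chi(g)z(g')$. For $0\le j\le n$, let $\partial_j:\Phi\to\BZ_2$ be the cocycle with $\partial_j(\xi_{q_j})=1$ which vanishes on the other generators. It factors through $\Phi_S$. Put
\[
\tilde s_0=d_2,\qquad \tilde s_i=s_{q_i}\xi_{q_i}^{\gamma_i},\quad\text{where }\gamma_i=\frac{1-\chi(s_{q_i})}2\qquad(1\le i\le n).
\]
Then $\chi(\tilde s_i)=1$ for $i\geq 1$. Define
\[
\widetilde B=\big(\partial_j(\tilde s_i)\big)_{0\le i,j\le n}.
\]
Let $B$ be the $n\times(n+u)$ matrix obtained from $\widetilde B$ as follows. We delete row $0$ if $F$ is not special, and row $1$ if $F$ is special. If $F$ is real we also delete column $1$. Rows and columns keep their labels. For any matrix $M$ of this shape, let $M^\sharp=M$ in the non-special case, and let $M^\sharp$ be $M$ with row $0$ multiplied by $2$ in the special case.

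The following theorem refines the $4$-rank formula of \cite[Theorem 2.10]{LOX}.

\begin{thm}\label{thm:structure}
If some $q_i\equiv\pm3\pmod8$, then $2\CT_2(F)\cong\Coker B^\sharp$.
\end{thm}

\begin{proof}
Let $X=\Gal(M/F)$, with $M$ as in \S1, and let $\sigma$ generate $\Gal(F/\BQ)$. Since Leopoldt's conjecture holds for $F$, we have $X\cong\BZ_2^{1+u}\oplus\CT_2(F)$. The corresponding group for $\BQ$ is $X_\BQ=\BZ_2^\times/\{\pm1\}\cong\BZ_2$. Let $X^-$ be the kernel of the restriction $X\to X_\BQ$. By class field theory $1+\sigma$ factors through this restriction, so $\sigma=-1$ on $X^-$. The Frobenius element of the prime above a $q_i\equiv\pm3\pmod 8$ is fixed by $\sigma$ and restricts to a generator of $X_\BQ$. Hence $X=\BZ_2\oplus X^-$ with $\sigma$ trivial on the first summand. For $X':=X/(1+\sigma)X$ we get $X'\cong\BZ/2\BZ\oplus X^-$ and
\begin{equation}\label{eq:2X}
2X'\cong\BZ_2^u\oplus2\CT_2(F).
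\end{equation}

Let $Z$ be the group of cocycles $\CG_S\to\BQ_2/\BZ_2$ which vanish at $\tau_{-1}$, and also at $\tau_{q_1}$ if $F$ is real. The restriction of $z\in Z$ to $\ker\chi$ is a homomorphism on which $\sigma$ acts by $-1$. It kills each $\tau_q^2$, since $\chi(\tau_q)=-1$, and it kills $\tau_{-1}$ if $F$ is real. So it factors through $X'$. Conversely, $\Gal(M/\BQ)$ is the semidirect product of $X$ with the group of order $2$ generated by $\tau_{-1}$ if $u=1$, and by $\tau_{q_1}$ if $u=0$. So every character of $X'$ extends uniquely to an element of $Z$. Thus $Z\cong\Hom(X',\BQ_2/\BZ_2)$.

The cocycles $\Phi_S\to\BQ_2/\BZ_2$ with the same vanishing conditions are the $z=\sum_jz_j\partial_j$, where $z_j\in\BQ_2/\BZ_2$ and $j$ runs over the columns of $B$. They satisfy $z(r_\infty)=0$. View $z$ as the homomorphism sending $g$ to the affine map $\alpha\mapsto\chi(g)\alpha+z(g)$. Then $\xi_{q_i}$ is sent to a reflection and $\tilde s_i$ to a translation. Since $r_{q_i}=\tilde s_i\xi_{q_i}\tilde s_i^{-1}\xi_{q_i}^{-q_i}$, we obtain
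\[
z(r_{q_i})=2z(\tilde s_i).
\]
If $F$ is special, $d_1$ is sent to a reflection and $d_2,d_3$ to translations, so that
\[
z(r_2)=4z(\tilde s_0).
\]
Apply Lemma~\ref{lem:pres}, with $p_0=q_1$ if $F$ is special and $p_0=2$ otherwise. It shows that $Z$ is the kernel of $2B^\sharp$ on $(\BQ_2/\BZ_2)^{n+u}$. Hence $2Z$ is the kernel of $B^\sharp$, and by duality $2X'\cong\Coker\big((B^\sharp)^T\big)$. By \eqref{eq:2X} and the theory of elementary divisors, $B^\sharp$ has rank $n$ and cokernel $2\CT_2(F)$.
\end{proof}

Let $K$ and $L$ be the right and left kernels of $\bar B$. We regard them as subspaces of $\BF_2\oplus\BF_2^n$ by setting the deleted coordinates equal to $0$. Their elements are written $(v_0,v)$ and $(w_0,w)$. Note that $\dim K=\dim L+u$. Put
\[
L_0=\{(w_0,w)\in L\mid w_0=0\},\qquad Y=\{w\in\BF_2^n\mid b\cdot w=0,\ u\,a\cdot w=0,\ e\,w_1=0\}.
\]

\begin{lem}\label{lem:mod2}
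The matrix $\widetilde B$ reduces to $\left(\begin{smallmatrix}0&b^T\\ b&R\end{smallmatrix}\right)$ modulo $2$. If $a$ and $b$ are linearly independent, then:
\begin{enumerate}
\item $L$ is the set of $(w_0,w)$ with $w\in Y$ and $R^Tw=w_0b$, subject to $w_0=0$ if $e=0$;
\item every $(v_0,v)\in K$ satisfies $Rv=v_0b$;
\item for nonzero $(v_0,v)\in K$ and nonzero $(w_0,w)\in L$ we have $v,w\notin\{0,\one\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $2$, $\partial_j$ is the additive character of $\BQ(\sqrt{q_j})$. This gives row $0$ and the off-diagonal entries. The remaining entries are determined by $\chi(\tilde s_i)=1$.

By \eqref{eq:Omega}, $F$ is special if and only if $\one^T(b\mid R)=0$. So in the special case the deleted row $1$ is the sum of the rows $2,\dots,n$, which gives (2). If $F$ is real, then on the rows of $\bar B$ the deleted column $1$ is the sum of the columns $2,\dots,n$ and $\kappa$ times column $0$. So the equations for $L$ are always $b\cdot w=0$ and $R^Tw=w_0b$. They imply $w\cdot(ua+\kappa b)=w_0\,b\cdot\one=0$, which gives (1).

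For (3), $v=0$ forces $v_0=0$, and $w=0$ forces $w_0=0$. If $v=\one$, then $u=1$ and $a+\kappa b=v_0b$, which is impossible. If $w=\one$, then $F$ is not special, so $w_0=0$ and $\one^T(b\mid R)=0$, a contradiction.
\end{proof}

For the higher congruences we use the Magnus embedding $\xi_l\mapsto1+X_l$ of $\Phi$ into the ring of noncommutative power series over $\BZ_2$. For a word $W=l_1\cdots l_r$, let $\varepsilon_W(g)$ be the coefficient of $X_{l_1}\cdots X_{l_r}$ in the image of $g$. Evaluating the series in the representation $g\mapsto\left(\begin{smallmatrix}\chi(g)&\partial_j(g)\\0&1\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:magnus}
\partial_j(g)=\sum_W(-2)^{|W|}\varepsilon_{Wq_j}(g),\qquad
\frac{1-\chi(g)}2=\sum_{W\ne\emptyset}(-2)^{|W|-1}\varepsilon_W(g).
\end{equation}
Here $W$ runs over the words in the letters $q_1,\dots,q_n$, together with $-1$ if $u=1$ and $2$ if $\kappa=1$. For $i\ge1$ we also have
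\begin{equation}\label{eq:entries}
\widetilde B_{ij}=\partial_j(s_{q_i})\quad(j\ne i),\qquad \widetilde B_{ii}=\partial_i(s_{q_i})-\frac{1-\chi(s_{q_i})}2 .
\end{equation}

\section{Study of the R\'edei matrix on boxes of primes}

Fix $G$, $A$, $u$ and $\kappa$, and put
\[
\ell=\log\log x,\qquad \rho=2\rk_2(G)+1,\qquad \delta=2^{-2\rho-10}.
\]
We assume that $n\le A\ell$, and that $n$, hence also $x$, is large in terms of $G$ and $A$. Implied constants may depend on $G$ and $A$. So may the constant $c>0$, which can change from line to line. Note that $(\log x)^{-1}\le e^{-n/A}$ and $2^{n^2}=\exp(O(\ell^2))$. Let $\CN$ be the set of odd squarefree integers $q_1\cdots q_n\le x$ with $n$ prime factors.

\subsection{Boxes}
Put $\Delta=\exp(-\ell^2)$ and $y_0=\exp(\ell^5)$. A \emph{cell} is either a single odd prime $\le y_0$, or the set of primes in an interval $(y,(1+\Delta)y]$ with $y=y_0(1+\Delta)^i$, $i\ge0$. By the prime number theorem, a cell of the second kind has $\gg\Delta y/\log y$ elements. Let $y_1,y_2,y_3$ be the least endpoints of such intervals which exceed $\exp((\log x)^\theta)$, for $\theta=\delta$, $0.3$, $0.7$ respectively.

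A \emph{box} is a product $P_1\times\dots\times P_n$ of distinct cells in increasing order. We identify its points with the integers $q_1\cdots q_n$. Given a box, put
\[
h=\#\{i\mid P_i\subset[1,y_1]\},\qquad J_1=\{i\mid P_i\subset(y_1,y_2]\},\qquad J_2=\{i\mid P_i\subset(y_3,\infty)\}.
\]
Let $D$ be $8$ times the product of the primes $\le y_0$ occurring in the box.

\begin{defn}
A box is good if
\begin{enumerate}
\item it is contained in $\CN$;
\item $h\le2\delta n$, $\#J_1\ge n/5$ and $\#J_2\ge n/5$;
\item $|\BE_{q\in P_i}\psi(q)|\le\exp(-\ell^3)$ for all $i>h$ and all non-principal real characters $\psi$ modulo $D$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:boxes}
The good boxes are disjoint and cover all but a proportion $O(e^{-cn})$ of $\CN$.
\end{lem}

\begin{proof}
Disjointness is clear. The Sathe-Selberg theorem (\cite[Chapter II.6]{Ten15}, applied to $\prod_{q>2}(1+zq^{-s})$) gives
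\begin{equation}\label{eq:SS}
\#\CN\asymp\frac x{\log x}\,\frac{\ell^{n-1}}{(n-1)!}\ \ge\ x(\log x)^{-O(1)}.
\end{equation}
There are $O(x\ell\Delta)$ integers up to $x$ which have two prime factors in one cell or exceed $x(1+\Delta)^{-n}$. This is negligible, and every other element of $\CN$ lies in a box satisfying (1).

Next we compare $\CN$ with independent primes. For $\CE\subset\CN$, let $\CE'$ be the set of quotients $m/q$, where $m\in\CE$ and $q>y_0$ is a prime factor of $m$. If $m\in\CN$ exceeds $\sqrt x$, then $\sum_{q\mid m,\,q>y_0}\log q\ge\frac13\log x$. So Chebyshev's bound gives
\[
\#\CE\ll\sqrt x+\frac x{\log x}\sum_{m'\in\CE'}\frac1{m'}.
\]
Let $p_1,\dots,p_{n-1}\in\CP$ be independent, with $\BP(p_i=q)$ proportional to $1/q$. Since $(\sum_{q\in\CP}1/q)^{n-1}\ll\ell^{n-1}$, we get from \eqref{eq:SS} that
\begin{equation}\label{eq:transfer}
\#\CE/\#\CN\ll x^{-1/3}+\BP(p_1\cdots p_{n-1}\in\CE').
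\end{equation}
The prime $p_i$ lies in $[1,y_1]$, $(y_1,y_2]$, $(y_3,x]$ with probabilities tending to $\delta$, $0.3-\delta$, $0.3$. By \eqref{eq:transfer} and Hoeffding's inequality, (2) fails for a proportion $O(e^{-cn})$ of $\CN$.

For (3) we use the following facts from \cite[Chapters 14 and 20]{Dav00}. We have $D\le\exp(\ell^7)$, and for a non-principal $\psi$ of modulus at most $\exp(\ell^7)$ and $y\ge y_1$,
\[
\sum_{q\le y}\psi(q)\ll y^\beta+y\exp(-c\sqrt{\log y}).
\]
Here $\beta$ is the exceptional zero of $L(s,\psi)$, and the term is omitted if there is none. By Page's theorem, $\beta\le1-c\ell^{-7}$ unless $\psi$ is induced by one particular real primitive character, of conductor $f$ say. For that character $1-\beta\gg f^{-2/3}$. Hence (3) holds unless $f>(\log x)^\delta$ and $f\mid D$. In that case the odd part $f'$ of $f$ is a product of distinct primes $\le y_0$. By \eqref{eq:transfer}, the proportion of $\CN$ divisible by $f'$ is
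\[
\ll x^{-1/3}+\prod_{q\mid f'}\frac{2A}q\ll(\log x)^{-\delta/2}.\qedhere
\]
\end{proof}

\subsection{The distribution modulo $2$}
Fix a good box with its uniform measure. A type is determined by the coordinates $a_i$, $b_i$ and $R_{ij}$ $(j<i)$. We call a coordinate \emph{free} if $i>h$. In the \emph{model law} on types, the non-free coordinates have the same joint distribution as on the box. The free coordinates are uniform, and independent of each other and of the non-free ones.

\begin{lem}\label{lem:types}
The distribution of the type on the box is within $O(\exp(-\ell^2))$ of the model law in total variation.
\end{lem}

\begin{proof}
There are $\exp(O(\ell^2))$ types. By Fourier inversion it suffices to show that a character of the group of coordinates which involves a free coordinate has mean $O(\exp(-\ell^3))$ on the box.

Suppose first that it involves some $R_{ij}$ with $P_i$ and $P_j$ both above $y_0$, and fix the other primes. We use the bound
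\[
\sum_{M<q\le2M}\ \sum_{N<q'\le2N}\alpha_q\beta_{q'}\Big(\frac{q'}q\Big)\ll MN\min(M,N)^{-1/32}\qquad(|\alpha_q|,|\beta_{q'}|\le1)
\]
of \cite[Lemma 4]{HB93}. It shows that the mean is $\ll\Delta^{-2}(\log x)^2y_0^{-1/32}$, which is enough. Otherwise, take $i>h$ such that $a_i$, $b_i$ or some $R_{ij}$ is involved. As a function of $q_i$, the character is up to sign a non-principal real character modulo $D$. Condition (3) applies.
\end{proof}

We say that $(a,b)$, or a type containing it, is \emph{balanced} if $(a_i,b_i)$ takes each of its four values at least $n/5$ times. Then $\Omega$ has rank at least $2n/5-1$, and $\dim Y=n-1-u-e$. We say that a type is \emph{generic} if
\begin{equation}\label{eq:generic}
\Big|\sum_{j\in J_\nu}(-1)^{v_j+w_j}\Big|\le2^{-\rho-1}\#J_\nu\qquad(\nu=1,2)
\end{equation}
whenever $(v_0,v)\in K$ and $(w_0,w)\in L$ are not both zero.

\begin{prop}\label{prop:mod2}
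Condition the model law on a balanced pair $(a,b)$ and on the non-free coordinates.
\begin{enumerate}
\item For $r,r'\le\rho$, the probability that $(\dim L,\dim L_0)=(r,r')$ is within $O(e^{-cn})$ of the same probability for a uniformly random matrix over $\BF_2$ of the shape of $B$.
\item The type is generic with probability $1-O(e^{-cn})$.
\end{enumerate}
\end{prop}

Under this conditioning $R=R_0+\Lambda$, where $R_0$ is fixed. The matrix $\Lambda$ is uniform among the symmetric matrices with $\Lambda\one=0$ and $\Lambda_{ij}=0$ for $j<i\le h$. Let $V_h\subset\BF_2^n$ be the $(h+1)$-dimensional space of vectors which are constant on $\{h+1,\dots,n\}$. We need two lemmas.

\begin{lem}\label{lem:laplace}
Let $U\subset\BF_2^n$ be a subspace of dimension $r$ with $\one\notin U$, and let $d=\dim(U\cap V_h)$.
\begin{enumerate}
\item For each linear map $\varphi:U\to\BF_2^n$, we have $\BP(\Lambda|_U=\varphi)\le2^{-(n-r-1)r+hd}$.
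\item If $d=0$, then $\Lambda|_U$ is uniform on the set of $\varphi$ such that $\one\cdot\varphi(w)=0$ and $w\cdot\varphi(w')=w'\cdot\varphi(w)$ for all $w,w'\in U$. This set has $2^{(n-1)r-\binom r2}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
The projection of $U^+=U+\BF_2\one$ to the coordinates $>h$ has dimension $r+1-d$. So there is a set $I$ of $r+1$ indices, $r+1-d$ of them larger than $h$, such that $U^+\to\BF_2^I$ is bijective. We have $(\Lambda w)_i=\sum_{j\ne i}\Lambda_{ij}(w_i+w_j)$. The functionals $w_j+w_{j'}$ with $j,j'\in I$ span the dual of $U$. Those with $j,j'>h$ span a subspace of dimension $r-d$.

Fix all off-diagonal entries of $\Lambda$ except those with exactly one index in $I$. Then the functionals $w\mapsto(\Lambda w)_i$ on $U$, for $i\notin I$, are independent. Each is uniform on an affine space, of dimension $r$ if $i>h$ and of dimension at least $r-d$ if $i\le h$. This proves (1).

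Let $d=0$. Every $\Lambda|_U$ satisfies the conditions in (2). Conversely, let $\varphi$ satisfy them. By the above, after subtracting some $\Lambda|_U$ we may assume that $\varphi$ has values in $\BF_2^I$. Extend $\varphi$ to $U^+\cong\BF_2^I$ by $\varphi(\one)=0$. It is then a symmetric $I\times I$ matrix with zero row sums, so it is of the form $\Lambda|_U$. There are $2^{\binom{r+1}2}$ such matrices, so the set in (2) has $2^{(n-r-1)r+\binom{r+1}2}$ elements. Uniformity follows since $\Lambda\mapsto\Lambda|_U$ is linear.
\end{proof}

The next lemma is a truncated moment inversion; compare \cite{XZ26}, where such inversions are applied to R\'edei matrices.

\begin{lem}\label{lem:inversion}
Let $d\ge0$ be an integer valued random variable, and put $M_j=\BE\prod_{i<j}(2^d-2^i)$. For $J\ge r$,
\[
\Big|\BP(d=r)-\sum_{j=r}^JM_j\prod_{0\le i\le j,\ i\ne r}(2^r-2^i)^{-1}\Big|\le2^{-J(J-1)/2}M_{J+1}.
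\]
\end{lem}

\begin{proof}
Let $\Pi(X)=\prod_{0\le i\le J,\,i\ne r}(X-2^i)/(2^r-2^i)$. By Newton's interpolation formula the sum equals $\BE\,\Pi(2^d)$. For $d\le J$, $\Pi(2^d)$ is the indicator of $d=r$. For $d>J$ we have $|\Pi(2^d)|\le2^{-J(J-1)/2}\prod_{i\le J}(2^d-2^i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mod2}]
(1) For $r\geq1$, let $M_r(L)$ be the expected number of linearly independent $r$-tuples in $L$. By Lemma~\ref{lem:mod2}, it is a sum over the tuples $w^{(1)},\dots,w^{(r)}\in Y$ which are independent modulo $\one$, and over the $2^{er}$ choices of $w_0^{(1)},\dots,w_0^{(r)}$. The summand is the probability that
\[
\Lambda w^{(\alpha)}=R_0^Tw^{(\alpha)}+w_0^{(\alpha)}b\qquad(1\le\alpha\le r).
\]
Let $U$ be the span of the tuple and $d=\dim(U\cap V_h)$. At most $2^{rd+(h+1)d+n(r-d)}$ tuples have a given $d$. By Lemma~\ref{lem:laplace}(1), those with $d\ge1$ contribute at most $2^{O(r^2)-n/2}$ in total.

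Let $d=0$. The first condition in Lemma~\ref{lem:laplace}(2) holds, because $U\subset Y$ and because $b\cdot\one=0$ when $e=1$. The second says that $U$ is isotropic for $\Omega$. So the summand is $2^{-(n-1)r+\binom r2}$ if $U$ is isotropic, and $0$ otherwise.

The form $\Omega$ is alternating and has rank at least $n/3$ on $Y$. Hence a nontrivial linear combination of the $\Omega(w^{(\alpha)},w^{(\beta)})$, $\alpha<\beta$, has bias at most $2^{-n/3}$ on $Y^r$, as one sees by averaging over one of the vectors occurring in it. Also, the tuples in $Y^r$ which are dependent modulo $V_h$ have proportion $O(2^{r+h-n})$. Thus the isotropic tuples with $d=0$ have proportion $2^{-\binom r2}+O(2^{r-n/3})$ in $Y^r$. The same calculation, with all $w_0^{(\alpha)}=0$, applies to $L_0$. As $\#Y=2^{n-1-u-e}$, we obtain
\[
M_r(L)=2^{-ur}+O\big(2^{O(r^2)-n/3}\big),\qquad M_r(L_0)=2^{-(u+e)r}+O\big(2^{O(r^2)-n/3}\big).
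\]
For a uniformly random matrix, each independent $r$-tuple lies in the left kernel with probability $2^{-(n+u)r}$, so the same estimates hold.

Apply Lemma~\ref{lem:inversion} with $J$ a small multiple of $\sqrt n$. The probabilities of $\dim L=r$, and of $\dim L_0=r$, then agree in the two cases up to $O(e^{-cn})$. These determine the joint probabilities, because $\dim L-\dim L_0\in\{0,1\}$ and so
\[
\BP(\dim L=r,\ \dim L_0=r-1)=\BP(\dim L_0<r)-\BP(\dim L<r).
\]

(2) By Hoeffding's inequality, \eqref{eq:generic} fails for at most $2^n\beta$ values of $v+w$, where $\beta=4\exp(-2^{-2\rho-3}n/5)$. Our choice of $\delta$ ensures that $4^h\beta\ll e^{-cn}$. For a given $v$ to occur in $K$, the vector $\Lambda v$ must take one of two prescribed values, and likewise for $w$ and $L$. We bound the expected number of offending pairs by Lemma~\ref{lem:laplace}(1). By Lemma~\ref{lem:mod2}(3) there are three cases.
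\begin{itemize}
\item One of $v,w$ is zero. The contribution is $\ll2^n\beta\cdot2^{h-n}$.
\item The vectors $v,w,\one$ are independent. The contribution is $\ll4^n\beta\cdot4^{h-n}$.
\item We have $v,w\notin\{0,\one\}$ and $v+w\in\{0,\one\}$. By \eqref{eq:Omega}, $\Omega v=Rv+R^Tv$ then lies in the span of $a$ and $b$. This leaves $O(2^{3n/5})$ choices of $v$, and the contribution is $\ll2^{3n/5}\cdot2^{h-n}$.
\end{itemize}
Each of these is $O(e^{-cn})$.
\end{proof}

\subsection{The distribution modulo higher powers of $2$}
We keep the good box and give ourselves an independent random marking. For a type $T$, let $1_T$ be the indicator function of the points of type $T$.

\begin{prop}\label{prop:higher}
Let $k\ge1$, and let $C=(C_{ij})_{0\le i,j\le n}$ be a matrix over $\BZ_2$. Suppose that there are $i_0\in J_2$ and $I\subset J_1$ with $\#I=k+1$ such that the rows of $\bar C$ indexed by $I$ vanish, and $(\bar C_{i_0j})_{j\in I}$ is not constant. Then for every type $T$,
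\[
\BE\Big[1_T\cdot\ee\big(\langle C,\widetilde B\rangle/2^{k+1}\big)\Big]\ll_k\exp(-\ell^3).
\]
\end{prop}

The proof needs a form of the Chebotarev theorem in which exceptional zeros do no harm.

\begin{lem}\label{lem:cheb}
Let $N/\BQ$ be a Galois extension whose group $\Gamma$ is a $2$-group. Suppose that $\#\Gamma$ and the number of ramified primes are $O_k(1)$, and that these primes are at most $y_2$. Let $\phi^*$ be a class function on $\Gamma$ with $|\phi^*|\le1$ which is orthogonal to all characters of degree $1$. Then for every cell $P\subset(y_3,x]$,
\[
\BE_{q\in P}\,\phi^*(\Frob_q)\ll_k\exp(-(\log x)^{0.3}).
\]
\end{lem}

\begin{proof}
It suffices to treat an irreducible character $\psi$ of degree at least $2$. We have $\log|D_N|\ll_k(\log x)^{0.3}$. As $2$-groups are monomial, the Artin $L$-function of every nontrivial irreducible character of $\Gamma$ is an entire Hecke $L$-function. The prime number theorem for Hecke $L$-functions \cite[Theorems 5.13 and 5.35]{IK04} gives, for $y_3\le y\le x$,
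\[
\sum_{q\le y,\ q\nmid D_N}\psi(\Frob_q)\log q\ll_k y^\beta+y(\log x)^4\exp\Big(\frac{-c_k\log y}{\sqrt{\log y}+\log|D_N|}\Big),
\]
where $\beta$ is a possible real zero of $L(s,\psi)$. Since $L(s,\psi)^2$ is a factor of $\zeta_N(s)$, such a $\beta$ is a multiple zero of $\zeta_N$. By \cite[Lemma 3]{Sta74}, $\zeta_N$ has no multiple real zero $\beta\ge1-(4\log|D_N|)^{-1}$. Hence the sum is $\ll_k y\exp(-c_k(\log x)^{0.35})$. The lemma follows by partial summation and the lower bound for the size of a cell.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
Put $I^+=I\cup\{i_0\}$ and fix the primes $q_i$ with $i\notin I^+$. We prove the bound for the average over the remaining $k+2$ primes and the marking.

\emph{Step 1: the leading term.} Fix the marking for the moment. By \eqref{eq:magnus} and \eqref{eq:entries}, $\langle C,\widetilde B\rangle$ is modulo $2^{k+1}$ a sum of terms, each a constant multiple of $2^{|W|-1}\varepsilon_W(g)$. Here $g$ is $d_2$ or some $s_{q_i}$, and $1\le|W|\le k+1$. Such a term can depend on all the variables $q_i$, $i\in I^+$, only if $g=s_{q_i}$ with $i\in I^+$ and $W$ is an ordering of the other $k+1$ variables. It then has the coefficient $\pm2^k(C_{ij}-C_{ii})$, where $q_j$ is the last letter of $W$. For $i\in I$ this is $0$ modulo $2^{k+1}$.

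For $\mathbf q=(q_j)_{j\in I}$ and $g\in\Phi$, put
\[
\theta(\mathbf q;g)=\sum_{(j_1,\dots,j_{k+1})}\lambda_{j_{k+1}}\,\varepsilon_{q_{j_1}\cdots q_{j_{k+1}}}(g)\in\BF_2,\qquad\lambda_j=\bar C_{i_0j}+\bar C_{i_0i_0},
\]
the sum being over the orderings of $I$. The function $1_T$ is a product of functions of at most two primes, and $\#I^+\ge3$. Therefore
\[
1_T\cdot\ee\big(\langle C,\widetilde B\rangle/2^{k+1}\big)=(-1)^{\theta(\mathbf q;\,s_{q_{i_0}})}\prod_{i\in I^+}f_i,
\]
where $|f_i|\le1$ and $f_i$ does not depend on $q_i$.

\emph{Step 2: Cauchy-Schwarz.} We remove the $f_i$ by applying the Cauchy-Schwarz inequality once for each $i\in I^+$. This is the usual box norm inequality; see \cite{Gow07}. We then average over the marking and use Jensen's inequality. If $\Sigma$ is the average to be estimated, we get
\begin{equation}\label{eq:box}
|\Sigma|^{2^{k+2}}\le\BE_{\mathbf q^0,\mathbf q^1}\,\BE_{\rm marking}\,\big|\BE_{q\in P_{i_0}}\phi(s_q)\big|^2,\qquad
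\phi(g)=\prod_{\omega\in\{0,1\}^I}(-1)^{\theta(\mathbf q^\omega;g)} .
\end{equation}
Here $\mathbf q^0,\mathbf q^1$ run independently over $\prod_{j\in I}P_j$, and $\mathbf q^\omega=(q_j^{\omega_j})_{j\in I}$. The pairs with $q_j^0=q_j^1$ for some $j$ contribute $O_k(\exp(-\ell^4))$. Fix any other pair, and let $Q$ be the set of its $2k+2$ primes. The function $\phi$ does not depend on the marking. It factors through $\pi_Q$, and further through the group $\bar\Phi$ obtained from $\Phi_Q$ by reducing Magnus series modulo $2$ and modulo terms of degree $k+2$. This is a $2$-group of order $O_k(1)$.

\emph{Step 3: $\phi$ is orthogonal to the characters of degree $1$ of $\bar\Phi$.} Order $I=\{j_1,\dots,j_{k+1}\}$ so that $\lambda_{j_1}\ne\lambda_{j_2}$. Let $\xi_{(i)}$ and $X_{(i)}$ be the generator and the variable attached to $q^0_{j_i}$, and put
\[
g_0=[\cdots[[\xi_{(1)},\xi_{(2)}],\xi_{(3)}],\dots,\xi_{(k+1)}].
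\]
The Magnus series of $g_0$ is $1+H_{k+1}$ plus terms of degree $>k+1$, where $H_1=X_{(1)}$ and $H_{i+1}=H_iX_{(i+1)}-X_{(i+1)}H_i$. Hence $\varepsilon_W(gg_0)=\varepsilon_W(g)+\varepsilon_W(g_0)$ for $|W|=k+1$.

The coefficients of $H_i$ sum to zero for $i\ge2$. So, by induction, the coefficients of the monomials of $H_{k+1}$ ending in $X_{(i)}$ have sum $-1$, $1$ or $0$, according as $i=1$, $i=2$ or $i>2$. It follows that $\theta(\mathbf q^0;g_0)=\lambda_{j_1}+\lambda_{j_2}=1$. For $\omega\ne0$ we have $\theta(\mathbf q^\omega;g_0)=0$, because no $q_j^1$ occurs in $g_0$. Thus
\[
\phi(gg_0)=-\phi(g)\quad\text{for all }g.
\]
Since $g_0$ is a commutator, the claim follows.

\emph{Step 4: the average over the marking.} Condition on the elements $g_p$, $p\in Q$. They determine the map $\Phi_Q\to\CG_Q$. Let $\Gamma$ be the quotient of $\bar\Phi$ by the image of the kernel of this map. Then $\Gamma$ is a quotient of $\CG_Q$, so it is the group of a field $N$ as in Lemma~\ref{lem:cheb}.

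Let $q\in P_{i_0}$, so that $q\notin Q$. By the first part of Lemma~\ref{lem:pres}, given all the $g_p$ with $p\in\CP$, the element $\pi_Q(s_q)$ is Haar distributed on the fibre over the image of $\sigma_q$ in $\CG_Q$. This fibre depends only on $g_q$ and on the $g_p$ with $p\in Q$. Hence, under our conditioning, the images of the $s_q$ in $\bar\Phi$ are independent, and each is uniform on the preimage of the conjugacy class $\Frob_q\subset\Gamma$.

For $\gamma\in\Gamma$, let $\phi^*(\gamma)$ be the mean of $\phi$ on the preimage of the conjugacy class of $\gamma$. Then
\[
\BE\Big[\big|\BE_{q\in P_{i_0}}\phi(s_q)\big|^2\ \Big|\ (g_p)_{p\in Q}\Big]\le\frac1{\#P_{i_0}}+\big|\BE_{q\in P_{i_0}}\phi^*(\Frob_q)\big|^2 .
\]
By Step 3, $\phi^*$ is orthogonal to the characters of degree $1$ of $\Gamma$. So Lemma~\ref{lem:cheb} bounds the right hand side by $O_k(\exp(-\ell^4))$. Inserting this in \eqref{eq:box} finishes the proof.
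\end{proof}

\section{The density formulas for $\CT_2$-groups of quadratic fields}

\subsection{Fields with a given number of ramified primes}
Let $M$ be a Haar random matrix over $\BZ_2$ of the shape of $B$. For a matrix $\bar B$ over $\BF_2$ of this shape, put
\[
\lambda(\bar B)=\BP\big(\Coker M^\sharp\cong G\mid\bar M=\bar B\big).
\]

\begin{lem}\label{lem:haar}
\begin{enumerate}
\item If $U_1,U_2$ are congruent to identity matrices modulo $2$, then $\Coker(U_1MU_2)^\sharp\cong\Coker M^\sharp$.
\item For given $n,u,e$, the number $\lambda(\bar B)$ depends only on $\dim L$ and $\dim L_0$. If $\dim L>\rk_2(G)$, then no lift $M$ of $\bar B$ has $\Coker M^\sharp\cong G$.
\item Up to $O(2^{-n})$, $\BP(\Coker M^\sharp\cong G)$ equals $\mu_u(G)$ if $e=0$, and $\mu_u^\sharp(G)$ if $e=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M^\sharp=D_0M$ with $D_0$ diagonal. For invertible $U_1,U_2$, the substitution $M\mapsto U_1MU_2$ preserves Haar measure. It preserves $\Coker M^\sharp$ whenever $D_0U_1D_0^{-1}$ is integral. This is no condition if $e=0$. If $e=1$, it says that $\bar U_1$, acting on row vectors, preserves the coordinate $w_0$. This proves (1). Such $\bar U_1$ act transitively on the subspaces $L$ with given $\dim L$ and $\dim L_0$, and two matrices with the same left kernel differ by some $\bar U_2$. Moreover $\Coker M^\sharp$ needs at least $\dim L$ generators. This proves (2).

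For (3) we follow \cite{FW89}. There are $\#\Sur(\BZ_2^n,G)/\#\Aut(G)$ sublattices of $\BZ_2^n$ with quotient $G$. The columns of $M$ span a given one with probability $(\#G)^{-n-u}\eta_{n+u}/\eta_u$. This settles the case $e=0$. If $e=1$, then $M^\sharp$ is distributed like $M$ conditioned on row $0$ being even, an event of probability $2^{-n-u}$. Given $\Coker M\cong G$, the left kernel of $\bar M$ is a uniformly random subspace with $\#G[2]$ elements. It contains a given nonzero vector with probability $(\#G[2]-1)/(2^n-1)$. Hence
\[
\BP(\Coker M^\sharp\cong G)=2^{n+u}\,\frac{\#G[2]-1}{2^n-1}\,\BP(\Coker M\cong G).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lift}
Let $T$ be a balanced and generic type, and let $\bar B$ be the matrix it determines. On a good box,
\[
\BP\big(\text{type }T\text{ and }2\CT_2(F)\cong G\big)=\BP(\text{type }T)\,\lambda(\bar B)+O(\exp(-\ell^3/2)).
\]
\end{prop}

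\begin{proof}
As $T$ is balanced, Theorem~\ref{thm:structure} applies. If $\dim L>\rk_2(G)$, the left hand side and $\lambda(\bar B)$ vanish. So assume $\dim L\le\rk_2(G)$, whence $\dim(K\oplus L)\le\rho$. Each index $j\geq 1$ defines the linear functional $v_j+w_j$ on $K\oplus L$. By \eqref{eq:generic} and Fourier inversion,
\begin{equation}\label{eq:patterns}
\text{every functional on $K\oplus L$ is defined by at least $2^{-\rho-1}n/5$ indices in each of $J_1$, $J_2$.}
\end{equation}

Let $U_1,U_2$ be Haar random matrices congruent to the identity modulo $2$, independent of everything else, and put $B'=U_1BU_2$. For points of type $T$ we have $2\CT_2(F)\cong\Coker(B')^\sharp$, whatever the marking. Fix $N$ with $2^{N-1}G=0$. Whether this cokernel is isomorphic to $G$ depends only on $B'$ modulo $2^N$.

We compare two measures on the group of matrices modulo $2^N$. The first is the distribution of $B'$ restricted to the points of type $T$. The second is $\BP(\text{type }T)$ times the uniform distribution on the lifts of $\bar B$. The group has order $\exp(O(\ell^2))$, so it suffices to show that their Fourier coefficients differ by $O(\exp(-\ell^3))$. A nontrivial character has the form $\ee(\langle C,\cdot\rangle/2^{k+1})$ with $\bar C\ne0$ and $0\le k<N$. For the trivial character, and for $k=0$, the two coefficients agree. For $k\ge1$ the second coefficient is zero, and the first is
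\[
\Sigma=\BE\big[1_T\cdot\ee(\langle C,B'\rangle/2^{k+1})\big].
\]

For any integral matrix $V$, replacing $U_1$ by $(1+2^kV)U_1$ does not change its distribution, but multiplies $\Sigma$ by $(-1)^{\langle\bar C\bar B^T,\bar V\rangle}$. So $\Sigma=0$ unless the rows of $\bar C$ lie in $K$. In the same way, using $U_2$, we find that $\Sigma=0$ unless the columns of $\bar C$ lie in $L$. In the remaining case we can write
\[
\bar C=\sum_{\alpha=1}^s\mathbf w^{(\alpha)}(\mathbf v^{(\alpha)})^T,\qquad s\ge1,
\]
with linearly independent $\mathbf w^{(\alpha)}\in L$ and linearly independent $\mathbf v^{(\alpha)}\in K$.

By \eqref{eq:patterns} there is $i_0\in J_2$ at which $\mathbf w^{(1)}$ is $1$ and the other $\mathbf w^{(\alpha)}$ are $0$. Row $i_0$ of $\bar C$ is then $\mathbf v^{(1)}$. Again by \eqref{eq:patterns}, there is $I\subset J_1$ of size $k+1$ on which all of $L$ vanishes and $\mathbf v^{(1)}$ takes both values. Finally, $\langle C,B'\rangle=\langle U_1^TCU_2^T,B\rangle$, and $U_1^TCU_2^T$ reduces to $\bar C$. For fixed $U_1,U_2$ we extend this matrix by zeros and apply Proposition~\ref{prop:higher}. It gives $\Sigma\ll\exp(-\ell^3)$.
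\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $n$ the estimate is trivial, so let $n$ be large. Given $u$, prescribing $E$ amounts to prescribing $\kappa$ and the class of $q_1\cdots q_n$ modulo $8$. It fixes $e$ and the ratio $|D_F|/(q_1\cdots q_n)\in\{1,4,8\}$. After dividing $x$ by this ratio and doubling $A$, we may identify $\CF_{u,E,n}(x)$ with the part of $\CN$ lying in one odd class modulo $8$.

Consider a good box. Under the model law, this class has probability $1/4$, and $(a,b)$ is balanced with probability $1-O(e^{-cn})$. By Lemma~\ref{lem:types} and Proposition~\ref{prop:mod2}(2), all but a proportion $O(e^{-cn})$ of the box has a balanced and generic type. Sum Proposition~\ref{prop:lift} over the $\exp(O(\ell^2))$ such types belonging to $E$, and use Lemma~\ref{lem:types} again. This gives
\[
\BP\big(F\otimes\BQ_2\cong E,\ 2\CT_2(F)\cong G\big)=\tfrac14\,\BE_{\rm model}\big[\lambda(\bar B)\mid E\big]+O(e^{-cn}).
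\]
By Lemma~\ref{lem:haar}(2) and Proposition~\ref{prop:mod2}(1), the expectation on the right is $\BP(\Coker M^\sharp\cong G)+O(e^{-cn})$. By Lemma~\ref{lem:haar}(3), this is $\mu(G)+O(e^{-cn})$. Also $\BP(F\otimes\BQ_2\cong E)=\frac14+O(e^{-cn})$ on the box. Summing over the good boxes and using Lemma~\ref{lem:boxes}, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gerth}]
Fix $t$. If $2$ ramifies, then $m$ has only $t-1$ odd prime factors. By Landau's estimates, these $m$ form a proportion $o(1)$ of $N^u_{t;x}$ as $x\to\infty$; see \cite{Ger84}. The other $m$ correspond to the fields in $\CF_{u,E,t}(x)$ with $E=\BQ_2\times\BQ_2$ or $E=\BQ_2(\sqrt5)$. Apply Theorem~\ref{thm:main} with $A=1$.
\end{proof}

\begin{remark}
Since $\mu_u$ has total mass $1$, the double limit in Theorem~\ref{thm:gerth} extends from one group to any set of groups. The groups of rank $r$ have mass
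\[
d_{u,r}=\frac{\eta_\infty}{2^{r(r+u)}\eta_r\eta_{r+u}}
\]
by \cite{CL84}. For $u=1$ this is the density in \cite[Theorem 1.1]{LOX}.
\end{remark}

\subsection{The full family}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By the Hardy-Ramanujan inequality, all but a proportion $O((\log x)^{-c})$ of $\CF_u(x)$ satisfies $\frac12\log\log x\le n\le2\log\log x$. In this range the error in Theorem~\ref{thm:main} is $O((\log x)^{-c})$.

We have $\#\CF_u(x)=3x/\pi^2+O(\sqrt x)$. The special fields correspond to the squarefree integers up to $x/4$ in one odd class modulo $8$, and there are $x/(4\pi^2)+O(\sqrt x)$ of these. So the proportion of fields with $2\CT_2(F)\cong G$ is
\[
\tfrac{11}{12}\mu_u(G)+\tfrac1{12}\mu_u^\sharp(G)+O((\log x)^{-c})=\frac{11+2^u(\#G[2]-1)}{12}\,\mu_u(G)+O((\log x)^{-c}).\qedhere
\]
\end{proof}

\begin{cor}
Order quadratic fields by the absolute value of the discriminant.
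\begin{enumerate}
\item The fields with $\rk_4(\CT_2(F))=r$ have density $\frac{9+2^{r+1}}{12}\,d_{1,r}$ among the imaginary fields, and density $\frac{10+2^r}{12}\,d_{0,r}$ among the real fields.
\item For real $F$, let $L_2(s,\chi_F)$ be the $2$-adic $L$-function and $n(F)$ the number of odd primes dividing $D_F$. For $j\ge0$, the real fields for which $L_2(1,\chi_F)$ has $2$-adic valuation $n(F)+j$ have density
\[
\frac{13-2^{1-j}}{12}\cdot\frac{\eta_\infty}{2^j\eta_j}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The densities in Theorem~\ref{thm:disc} sum to $1$, so they may be summed over any set of groups. This gives (1).

For (2), combine Coates' formula (see \cite[Proposition 3.3]{LOX}) with the $2$-adic class number formula \cite[Theorem 5.24]{Was97}. They show that $L_2(1,\chi_F)$ is $2\,\#\CT_2(F)$ times a unit if $F\ne\BQ(\sqrt2)$. Outside a set of density zero we have $\rk_2(\CT_2(F))=n(F)-1$, so the condition is $\#(2\CT_2(F))=2^j$. By \cite{CL84}, the groups of order $2^j$ have $\mu_0$-mass $p_j=\eta_\infty/(2^j\eta_j)$. Doubling a row doubles the determinant, so by Lemma~\ref{lem:haar}(3) their $\mu_0^\sharp$-mass is $p_{j-1}=(2-2^{1-j})p_j$, where $p_{-1}=0$. The required density is $\frac{11}{12}p_j+\frac1{12}p_{j-1}$.
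\end{proof}

\begin{remark}
We prove nothing about \cite[Conjecture 4.1]{LOX} for odd $p$. We also do not claim that the proportions in Theorem~\ref{thm:gerth} converge for a fixed $t$. In particular, the case of one odd ramified prime, which is \cite[Conjecture 4.2]{LOX}, is not addressed here.
\end{remark}

\end{document}
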